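\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\epsilon}
\newcommand{\tl}{\tilde}

\title{Separating Mass from Flavor Changing Neutrino Interactions in Long
Baseline Experiments:\\ All Exact Degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We have determined how far neutrino masses and flavor changing
interactions, acting together and with arbitrary strength, can be told apart
by the exact oscillation spectra at one baseline in matter of constant
density. The $\nu_\mu$ survival spectrum fixes the mass splittings, up to
their ordering, and the strength $|\eps_{e\mu}|^2+|\eps_{\mu\tau}|^2$, however
small. Generically, though, it is shared by exactly eight matter potentials
with the same masses and mixing, of which the known symmetries account for
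two. We construct all of them. Once $\nu_e$ appearance is added, the
generalized mass ordering degeneracy is the only ambiguity left, except on an
explicit set of couplings where a second degeneracy affects every channel.
\end{abstract}

\section{Introduction}

Flavor changing neutrino interactions (FCNI) convert neutrinos in matter even
if these are massless~\cite{lw}, and they were once a candidate explanation of
the atmospheric neutrino data~\cite{atm}. Gago, Freitas, Peres and Zukanovich
Funchal~\cite{gago} asked whether accelerator beams could discriminate such
flavor changing induced oscillations (FCIO) from mass induced oscillations
(MIO). With two flavors, real couplings and one mechanism at a time, they
estimated that this could be done for a flavor changing coupling
$\eps\gtrsim0.77$ at K2K and $\eps\gtrsim0.2$ at MINOS, almost regardless of
the flavor conserving coupling $\eps'$.

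Masses are now known to dominate, and FCNI are bounded as a correction to
them~\cite{minos,icecube,global}, lately also in the $e\mu$ and $e\tau$
sectors with $\nu_\mu$ events~\cite{kka}. The question of Ref.~\cite{gago} has
thereby become harder. Both mechanisms may act at once, among three flavors and
with complex couplings, and a change in one parameter may be hidden by changes
in the others.

Several such degeneracies are known. Kopp, Machado and Parke~\cite{kmp} listed
three symmetries of the two flavor survival probability and noted that they
are exact only for two flavors. Friedland, Lunardini and Maltoni~\cite{flm}
found a nearly blind direction in the $e$--$\tau$ sector. The generalized mass
ordering degeneracy~\cite{gmo} is exact in every channel. Other three flavor
degeneracies have been studied by perturbation theory, parameter counting and
simulation~\cite{kmu,lmw}, and the local identifiability of the six standard
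parameters has recently been examined through the Fisher matrix~\cite{lu}. As
far as we know, it has not been settled whether the known exact degeneracies
are all there are.

Here we settle this for constant density. The known list turns out to be
incomplete. We find one further transformation and prove that with it the list
is complete. Our results concern the probabilities themselves: we fit no data
and do not improve the numerical limits on the couplings.

The algebra has precedents outside neutrino physics. Reflection of complex
zeros is the classical ambiguity of phase retrieval~\cite{walther}. The rank
one factor in Eq.~(\ref{B}) is that of the dressing method~\cite{zs}, and is
akin to Vinnikov's elementary transformations of determinantal
representations~\cite{vin}. Closest to us, Plaumann and Vinzant~\cite{pv} build
a Hermitian matrix of linear forms from its determinant, assumed to define a
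smooth curve, from a principal minor, and from a splitting of their common
zeros into conjugate halves. The solutions counted in Result 2 correspond to
such splittings. Our derivation is self-contained and does not need
smoothness, which fails for the standard matter potential.

In Section 2 we fix the formalism and recall the known degeneracies. In
Section 3 we work back from the spectrum to the Hamiltonian. Section 4 contains
the results for disappearance, for appearance, and for the setting of K2K and
MINOS. We conclude in Section 5.

\section{Review of the Formalism and of the Known Degeneracies}

\subsection{Mass and Flavor Changing Induced Oscillations}

For $N$ neutrino states the Hamiltonian in the flavor basis is
\begin{equation}
H(x)=xM+V,\qquad x=\frac{1}{2E_\nu},\qquad
M=U\,{\rm diag}(m_i^2)\,U^\dagger .
\end{equation}
For three flavors
$V_{\alpha\beta}=a(\delta_{\alpha e}\delta_{\beta e}+\eps_{\alpha\beta})$,
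with $a=\sqrt2G_Fn_e$. By a \emph{model} we mean any pair $(M,V)$ of Hermitian
matrices, with $N=2$, $3$ or $4$, so that a sterile state is allowed.
Ref.~\cite{gago} has $N=2$. There MIO is the case $V=0$, and FCIO is the case
$M=0$ with $V_{\mu\tau}\propto\eps$ and $V_{\tau\tau}-V_{\mu\mu}\propto\eps'$.

As in Ref.~\cite{gago}, we average $|\bra\beta e^{-iH\ell}\ket\mu|^2$ over a
Gaussian distribution of the distance $\ell$, of mean $L$ and width $\sigma$.
We also allow $\sigma=0$. If $\lambda_i$ and $\ket i$ are the eigenvalues and
eigenvectors of $H(x)$, then
\begin{equation}
P_{\mu\beta}(x)=\sum_{i,j}X_i^\beta X_j^{\beta*}\,F(\lambda_i-\lambda_j),
\qquad F(\Delta)=e^{-iL\Delta-\sigma^2\Delta^2/2},
\label{P}
\end{equation}
where $X_i^\beta=\langle\beta|i\rangle\langle i|\mu\rangle$. We write
$w_i=X_i^\mu\ge0$.

The matrix exponential is entire in $x$ and grows at most exponentially in
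$\ell$, so $P_{\mu\beta}$ extends to an entire function of $x$. Antineutrinos
evolve with $xM^*-V^*=-H(-x)^*$, and their probability is $P_{\mu\beta}(-x)$.
Two models that agree on an energy interval therefore agree at all energies,
for both beams.

\subsection{Known Degeneracies}

The following transformations leave $P_{\mu\mu}$ unchanged:
\begin{itemize}
\item[(T1)] adding real multiples of the unit matrix to $M$ and to $V$;
\item[(T2)] $(M,V)\to(WMW^\dagger,WVW^\dagger)$, with $W$ a constant unitary
matrix such that $W\ket\mu=\ket\mu$;
\item[(T3)] $(M,V)\to(-M^*,-V^*)$.
\end{itemize}
Transformation (T2) includes rephasings of the flavor states, as well as the
$e$--$\tau$ rotations related to the direction of Ref.~\cite{flm}.
Transformation (T3) is the generalized mass ordering degeneracy. Like (T1) and
the rephasings, it preserves every channel. Complex conjugation of $H$ also
preserves $P_{\mu\mu}$; it will reappear as a special case in Section 4.1.

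\section{Description of the Analysis}

We compare a reference model $(M,V)$ with a rival $(\tl M,\tl V)$ of the same
$N$. Of the reference model alone we require:
\begin{itemize}
\item[(A)] the $N(N-1)$ differences $m_i^2-m_j^2$, $i\ne j$, are distinct,
and no $U_{\mu i}$ vanishes.
\end{itemize}
The measured masses and mixings satisfy (A). We must also exclude a trivial
coincidence: at a perfectly sharp baseline, $V=0$ and
$\tl V=(2\pi/L)\ket{\nu_1}\bra{\nu_1}$ give the same evolution operator. For
this we assume
\begin{itemize}
\item[(B)] at least one of the following: (B1) $\sigma>0$; (B2) the
eigenvalues of $V$ span less than $\pi/L$, and so do those of $\tl V$; (B3)
the polynomial $p(\lambda,x)=\det(\lambda-H(x))$ is irreducible over
$\mathbb C$.
\end{itemize}
Ref.~\cite{gago} takes $\sigma=0.05L$, so (B1) holds there. For
$n_e=1.4$~mol/cm$^3$, (B2) allows a span of about $23a$ at 250~km, $8a$ at
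730~km and $4.5a$ at 1300~km. Standard three flavor oscillations satisfy (B3).
Indeed, a reducible cubic would have a factor
$\lambda-m_k^2x-a|U_{ek}|^2$, whereas the eigenvalues at $x=0$ are $0$ and
$a$, and $0<|U_{ek}|<1$.

\subsection{From the Spectrum to the Moments}

Suppose that $\tl P_{\mu\mu}=P_{\mu\mu}$. We show that, after applying (T1) and
possibly (T3) to the rival,
\begin{equation}
\tl\lambda_i(x)=\lambda_i(x),\qquad \tl w_i(x)=w_i(x)
\qquad\mbox{for large }x.
\label{same}
\end{equation}

By Rellich's theorem~\cite{kato}, the eigenvalues and an orthonormal eigenbasis
of $M+yV$ can be chosen analytic in real $y$, even if $M$ is degenerate. Put
$y=1/x$. In either model $X_i^\beta$ and $X_i^{\beta*}$ are then convergent
series in $1/x$, and
\begin{equation}
\lambda_i=m_i^2x+v_i+O(1/x),
\end{equation}
where $v_i$ is an expectation value of $V$. Each term of Eq.~(\ref{P}) is thus
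a function analytic at $x=\infty$ times $e^{g_{ij}(x)}$, where
\begin{equation}
g_{ij}=-iL\,\delta_{ij}x-\tfrac12\sigma^2
\left[\delta_{ij}^2x^2+2\delta_{ij}(v_i-v_j)x\right],
\qquad\delta_{ij}=m_i^2-m_j^2 .
\label{g}
\end{equation}

Exponentials of distinct polynomials without constant term are linearly
independent over the functions meromorphic at $\infty$. To see this, take a
shortest relation among them and divide it by one of its terms, so that it
reads $1+\sum_kf_ke^{g_k}=0$ with nonconstant $g_k$. Its derivative is a
shorter relation, whose coefficients must all vanish. Then $f_k$ is a nonzero
multiple of $e^{-g_k}$, which is not meromorphic at $\infty$.

By (A), $P_{\mu\mu}$ contains $N(N-1)$ distinct nonzero polynomials $g_{ij}$,
each with a nonzero coefficient. The rival has only $N(N-1)$ terms with
$i\neq j$, so the terms match one to one. In particular $M$ and $\tl M$ have
the same set of eigenvalue differences.

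For $N\le4$ these differences fix the eigenvalues up to translation and
reflection. Place the extreme ones at $0$ and $s$, where $s$ is the largest
difference. For $N\ge3$, after a reflection if necessary, the second largest
difference $b$ is the position of the second highest eigenvalue. For $N=4$ the
last position $t$ follows from the sum of the three remaining differences,
which is $s+b-t$. Using (T1) and (T3) we may therefore take
$\tl m_i^2=m_i^2$ and ${\rm tr}\,\tl V={\rm tr}\,V$. The matching now reads
$\tl g_{ij}=g_{ij}$ and
\begin{equation}
\tl w_i\tl w_jF(\tl\lambda_i-\tl\lambda_j)=w_iw_jF(\lambda_i-\lambda_j),
\qquad i\ne j .
\label{match}
\end{equation}

The weights are positive for large $x$. The phases in Eq.~(\ref{match}),
together with the equality of the traces, then give
$\tl\lambda_i=\lambda_i+c_i$. Here the constants $c_i=\tl v_i-v_i$ add up to
zero and differ by multiples of $2\pi/L$. Each version of (B) makes them
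vanish:
\begin{itemize}
\item Under (B1), the real part of $\tl g_{ij}=g_{ij}$ gives $c_i=c_j$.
\item Under (B2), $|c_i-c_j|<2\pi/L$.
\item Under (B3), $\tl p(\lambda+c_i,x)$ vanishes on a branch of the
irreducible curve $p=0$. Both polynomials are monic of degree $N$ in
$\lambda$, so they coincide, and the coefficient of $\lambda^{N-1}$ gives
$c_i=0$.
\end{itemize}

Hence $\tl w_i\tl w_j=w_iw_j$ for $i\ne j$. For $N\ge3$ this implies
$\tl w_i=w_i$, because $w_i^2=(w_iw_j)(w_iw_k)/(w_jw_k)$. For $N=2$ the weights
are analytic and have the same sum and product in both models. They are either
equal or interchanged, and an interchange is undone by (T3) and (T1). This
proves Eq.~(\ref{same}).

Since $\bra\mu H^k\ket\mu=\sum_iw_i\lambda_i^k$ is a polynomial in $x$, it
follows that
\begin{equation}
\bra\mu\tl H(x)^k\ket\mu=\bra\mu H(x)^k\ket\mu
\qquad\mbox{for all $k\ge0$ and all $x$.}
\label{mom}
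\end{equation}

\subsection{A New Transformation}

Define the matrix $K$, by its columns, and the polynomial $D$:
\begin{equation}
K(x)=\left(\ket\mu,\;H\ket\mu,\;\dots,\;H^{N-1}\ket\mu\right),
\qquad D(x)=\det K(x).
\end{equation}
The degree of $D$ is $d=N(N-1)/2$. Its leading coefficient depends only on
$M$ and has modulus $\prod_i|U_{\mu i}|\prod_{i<j}|\delta_{ij}|\ne0$. For three
flavors
\begin{equation}
D=H_{e\mu}H_{\tau\mu}(H_{ee}-H_{\tau\tau})
+H_{e\tau}H_{\tau\mu}^2-H_{\tau e}H_{e\mu}^2 .
\label{D3}
\end{equation}

Let $\zeta$ be a nonreal zero of $D$. The columns of $K(\zeta)$ span a proper
subspace, which is invariant under $H(\zeta)$ by the Cayley--Hamilton theorem.
Its orthogonal complement therefore contains an eigenvector of
$H(\zeta)^\dagger$. This is a unit vector $\ket u$ with
\begin{equation}
\langle u|\mu\rangle=0,\qquad \bra uH(\zeta)\propto\bra u .
\label{u}
\end{equation}
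Put $\Pi=\ket u\bra u$ and $Q=1-\Pi$. We call a \emph{flip} the transformation
\begin{equation}
\mbox{(T4)}\qquad M\to M,\qquad V\to\hat V=V+(\zeta-\zeta^*)\,[\Pi,M].
\label{flip}
\end{equation}
The new potential is Hermitian and independent of the energy.

Equation~(\ref{u}) says that $\Pi H(\zeta)Q=0$. Together with its adjoint this
gives
\begin{equation}
\Pi H(x)Q=(x-\zeta)\,\Pi MQ,\qquad QH(x)\Pi=(x-\zeta^*)\,QM\Pi .
\end{equation}
Since $[\Pi,M]=\Pi MQ-QM\Pi$, the flip interchanges $\zeta$ and $\zeta^*$ in
these two blocks and leaves the diagonal blocks alone. Therefore
\begin{equation}
xM+\hat V=B(x)H(x)B(x)^{-1},\qquad
B(x)=Q+\frac{x-\zeta^*}{x-\zeta}\,\Pi .
\label{B}
\end{equation}
For real $x$ the matrix $B$ is unitary and $B\ket\mu=\ket\mu$. A flip thus
preserves the moments in Eq.~(\ref{mom}), and with them the $\nu_\mu$ survival
amplitude, at every energy and baseline and for both beams. Because
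$xM+\kappa V=\kappa H(x/\kappa)$, it does so at every constant density of the
same composition.

Finally $\hat K=BK$, so that
\begin{equation}
\hat D(x)=\frac{x-\zeta^*}{x-\zeta}\,D(x).
\label{Dflip}
\end{equation}
One zero of $D$ is moved to its mirror image. The flip at $\zeta^*$ with the
same $\ket u$ restores $V$.

\subsection{From the Moments to the Hamiltonian}

Consider two models obeying Eq.~(\ref{mom}), and write
$K^\sharp(x)=K(x^*)^\dagger$. The entries of $K^\sharp K$ and of $K^\sharp HK$
are moments, so
\begin{equation}
\tl K^\sharp\tl K=K^\sharp K,\qquad
\tl K^\sharp\tl H\tl K=K^\sharp HK .
\label{gram}
\end{equation}
In particular $|\tl D|=|D|$ on the real axis. We can define the rational matrix
\begin{equation}
T(x)=\tl KK^{-1}=(\tl K^\sharp)^{-1}K^\sharp .
\label{T}
\end{equation}
For real $x$ with $D(x)\neq0$, Eqs.~(\ref{gram}) and (\ref{T}) give
\begin{equation}
T^\dagger T=1,\qquad T\ket\mu=\ket\mu,\qquad\tl H=THT^\dagger .
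\end{equation}
Being bounded on the real axis, $T$ has no pole there or at infinity. By the
two forms in Eq.~(\ref{T}), a nonreal pole $z$ requires
\begin{equation}
D(z)=0\quad\mbox{and}\quad\tl D(z^*)=0 .
\label{pole}
\end{equation}
If no nonreal $z$ satisfies Eq.~(\ref{pole}), then $T$ is constant and the two
models differ by (T2).

\section{Presentation and Discussion of the Results}

Conditions (A) and (B) are assumed in Results 1--3.

\subsection{Disappearance}

\noindent{\bf Result 1.} \emph{Two models have the same $P_{\mu\mu}$ on an
energy interval, at one baseline, if and only if they are related by a finite
sequence of the transformations {\rm (T1)--(T4)}.}

\medskip
We have seen that each transformation preserves $P_{\mu\mu}$. Conversely,
Section 3.1 leads to Eq.~(\ref{mom}). By Eq.~(\ref{Dflip}), at most $d$ flips
of each model bring all zeros of $D$ and of $\tl D$ into the closed upper half
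plane. Equation~(\ref{pole}) then has no nonreal solution, so the flipped
models differ by (T2). Since flips are reversible, the result follows.

Both (T2) and (T4) conjugate $M$ and $V$ by unitary matrices that fix
$\ket\mu$; for (T4) these are $1$ and $B(0)$. The survival spectrum therefore
determines the mass splittings, the $|U_{\mu i}|$ and the eigenvalues of
$V-V_{\mu\mu}$, up to the common reflection (T3). It also determines, with no
ambiguity, $(V^2)_{\mu\mu}-V_{\mu\mu}^2$. For three flavors this is
$a^2\eps_\mu^2$, where
\begin{equation}
\eps_\mu^2=|\eps_{e\mu}|^2+|\eps_{\mu\tau}|^2 .
\label{strength}
\end{equation}
No choice of masses, mixings and other couplings can exactly hide a nonzero
$\eps_\mu$, and no potential can exactly replace a mass splitting. The
individual couplings are a different matter.

\medskip
\noindent{\bf Result 2.} \emph{Let $N=3$ or $4$ and let $M$ be known. Suppose
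that $D$ has $k$ nonreal zeros, all simple and no two of them conjugate. Then
exactly $2^k$ potentials, counted up to multiples of the unit matrix, give the
same $P_{\mu\mu}$. For every $M$ this holds with $k=d$ for all $V$ outside a
proper algebraic subset. The generic degeneracy is thus 8-fold for three states
and 64-fold for four.}

\medskip
Flipping the zeros in any subset, one after another, gives $2^k$ different
polynomials $D$. The potentials are different too, since (T1) does not change
$D$. Conversely, when $\tl M=M$ and $N\geq3$, Section 3.1 makes no use of (T3).
The polynomials $\tl D$ and $D$ then have the same leading coefficient and the
same modulus on the real axis, so $\tl D$ is one of these $2^k$ polynomials.
For two potentials with the same $\tl D$, Eq.~(\ref{pole}) has no nonreal
solution, and they differ by (T2) with $WMW^\dagger=M$. Such a $W$ fixes all
the vectors $M^n\ket\mu$, which span the space. Hence $W=1$.

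For the generic statement, note that the discriminant of $D(x)D(x^*)^*$ is a
polynomial in the real parameters of $V$. It is nonzero precisely when the
hypothesis holds with $k=d$, so one such $V$ is enough. Work in the mass basis,
with $\mu_i=\langle\nu_i|\mu\rangle>0$, and start from $V_0=cM^2$ with real
$c\neq0$. Here $D$ is proportional to a Vandermonde determinant, with zeros
$x_{ij}=-c(m_i^2+m_j^2)$ that are distinct by (A). Near $V_0$ the zeros depend
analytically on $V$ and keep distinct real parts.

Now add $it(\ket{\nu_i}\bra{\nu_j}-\ket{\nu_j}\bra{\nu_i})$ to $V_0$, with $t$
real and small. The vector $\mu_j\ket{\nu_i}-\mu_i\ket{\nu_j}$ is orthogonal to
$\ket\mu$, and it is an eigenvector of $H(z)$ at
\begin{equation}
z=x_{ij}+\frac{it}{\delta_{ij}}
\left(\frac{\mu_i}{\mu_j}+\frac{\mu_j}{\mu_i}\right).
\end{equation}
Hence $D(z^*)=0$. So none of the $d$ zeros has an imaginary part that vanishes
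identically near $V_0$. By analyticity the product of these imaginary parts
does not vanish identically either, which provides the required $V$.

Flipping all the zeros amounts to complex conjugation of $V$ in this basis,
which is the known symmetry mentioned in Section 2.2. The other six three
flavor solutions do not follow from the transformations of that section.

An example, in arbitrary units and in the basis $(e,\mu,\tau)$, shows what a
single flip can do:
\begin{equation}
M=\begin{pmatrix}0&1&0\\1&0&1\\0&1&2\end{pmatrix},\quad
V=\begin{pmatrix}0&0&-i\\0&0&2i\\i&-2i&0\end{pmatrix},\quad
\hat V=\begin{pmatrix}0&2i&i\\-2i&0&0\\-i&0&0\end{pmatrix}.
\end{equation}
Here $\zeta=i$ and $\ket u=(\ket e+\ket\tau)/\sqrt2$. One checks directly that
both potentials give
\begin{equation}
\bra\mu(\lambda-H)^{-1}\ket\mu=
\frac{\lambda^2-2x\lambda-1}{\lambda^3-2x\lambda^2-(2x^2+5)\lambda+2x^3+4x},
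\end{equation}
and hence the same survival amplitude. A $\mu$--$\tau$ coupling has been traded
entirely for an $e$--$\mu$ coupling, at fixed masses and mixing.

Flips are also present for arbitrarily weak interactions. Let all
$\eps_{\alpha\beta}$ be scaled by a small factor $\eta$ at fixed $M$, and
suppose that the ratios $r_\alpha=\eps_{\alpha\mu}/M_{\alpha\mu}$, for
$\alpha=e,\tau$, are finite and different. For $x=O(\eta)$, Eq.~(\ref{D3})
becomes $D=aH_{e\mu}H_{\tau\mu}+O(\eta^3)$. There are thus two zeros
$\zeta_\alpha=-ar_\alpha+O(\eta^2)$, and the condition
$\bra uH(\zeta_\alpha)\ket\mu=0$ gives $\ket u=\ket\alpha+O(\eta)$. The
corresponding exact twins have
\begin{equation}
\hat\eps_{\alpha\beta}=\eps_{\alpha\beta}
-2i\,({\rm Im}\,r_\alpha)\,M_{\alpha\beta}+O(\eta^2),\qquad\beta\ne\alpha,
\label{small}
\end{equation}
and the other independent entries change only at order $\eta^2$.

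For $\alpha=\tau$ this reverses the phase of $\eps_{\mu\tau}$ relative to
$M_{\mu\tau}$. The first symmetry of Ref.~\cite{kmp} therefore has an exact
three flavor continuation, in which $\eps_{e\tau}$ is shifted as well. For
$\alpha=e$ we learn that a model with $\eps_{e\mu}$ alone has a twin with
\begin{equation}
|\hat\eps_{e\tau}|=2\left|\frac{M_{e\tau}}{M_{e\mu}}\right|
|\eps_{e\mu}\sin(\arg r_e)|+O(\eta^2).
\end{equation}
The measured mixing gives $|M_{e\tau}/M_{e\mu}|$ of order one, so the induced
coupling can be as large as the original one. A fit with one off-diagonal
coupling at a time does not contain this solution.

\subsection{Disappearance and Appearance}

We now take $N=3$ and $M_{e\mu}M_{\mu\tau}M_{\tau e}\ne0$, as is true of the
measured mass matrix, and define
\begin{equation}
\rho_1=\frac{V_{e\mu}}{M_{e\mu}},\qquad
\rho_2=\frac{V_{\mu\tau}}{M_{\mu\tau}},\qquad
\rho_3=\frac{V_{\tau e}}{M_{\tau e}} .
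\end{equation}

\noindent{\bf Result 3.} \emph{A rival reproduces both $P_{\mu\mu}$ and
$P_{\mu e}$ on an energy interval if and only if, up to {\rm (T1)}, {\rm (T3)}
and rephasings, it is the reference model or is obtained from it by
interchanging two of the $\rho_n$ that are nonreal complex conjugates of each
other. All nine probabilities then agree, at every baseline.}

\medskip
Bring the rival to the form of Eq.~(\ref{same}), which does not alter
$\tl P_{\mu e}$. Linear independence of the exponentials in Eq.~(\ref{P}) gives
$\tl X_i^e\tl X_j^{e*}=X_i^eX_j^{e*}$ for $i\ne j$. The same holds for $i=j$,
because $\sum_jX_j^e=\langle e|\mu\rangle=0$. At each large $x$ we thus have
$\tl X_i^e=e^{i\phi}X_i^e$, with one phase for all $i$.

From $\bra eH^k\ket\mu=\sum_i\lambda_i^kX_i^e$~\cite{kty} we obtain
$\bra e\tl K=e^{i\phi}\bra eK$, that is, $\bra eT=e^{i\phi}\bra e$. As $T$ is
unitary and fixes $\ket\mu$, it is diagonal. The two models therefore have the
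same
\begin{equation}
H_{\alpha\alpha},\qquad|H_{\alpha\beta}|^2,\qquad
H_{e\mu}H_{\mu\tau}H_{\tau e}
\label{inv}
\end{equation}
at large $x$, and hence as polynomials in real $x$.

The leading coefficients show that $\tl M=M$ after a rephasing, and the first
quantity gives $\tl V_{\alpha\alpha}=V_{\alpha\alpha}$. The off-diagonal
entries are $M_{\alpha\beta}(x+\rho_n)$. Their moduli require each $\tl\rho_n$
to be $\rho_n$ or $\rho_n^*$, and their product requires the $\tl\rho_n$ to be
a permutation of the $\rho_n$. The ratios that change must then come in
conjugate pairs, so either none or two of them change.

Conversely, such an interchange preserves the quantities in Eq.~(\ref{inv}).
These determine a Hermitian $3\times3$ matrix up to a rephasing, so all
probabilities agree at each real $x$. This completes the proof.

The generalized mass ordering degeneracy is thus the only exact one, outside a
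set of real codimension two. In particular this is so whenever at most one
off-diagonal coupling of the reference model is nonzero. That covers standard
oscillations, and also the couplings $(\eps,\eps')$ of Ref.~\cite{gago} added
to three flavor mixing, while the rival is free to use every entry of $\tl M$
and $\tl V$.

On the exceptional set there is a second degeneracy of all channels. For
instance, if
\begin{equation}
(\eps_{e\mu},\eps_{e\tau})=z\,(M_{e\mu},M_{e\tau}),
\end{equation}
with the other couplings arbitrary, then no oscillation experiment at constant
density can tell $z$ from $z^*$.

\subsection{K2K and MINOS}

In the two flavor setting of Ref.~\cite{gago}, the ratio of oscillated to
unoscillated charged current spectra determines $P_{\mu\mu}$, and (B1) holds.
Here $D=H_{\tau\mu}$, and for real $M$ the only flip is
$\eps_{\mu\tau}\to\eps_{\mu\tau}^*$. Result 1 shows that the symmetries of
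Ref.~\cite{kmp} are complete. Since the eigenvalues of $V-V_{\mu\mu}$ are fixed
up to a sign, it also shows that the MIO spectrum differs from that of every
model with $(\eps,\eps')\neq(0,0)$. This is true at either baseline, even if
that model has masses and mixing of its own. The thresholds $0.77$ and $0.2$
reflect experimental precision and no exact degeneracy.

A continuum of energies is not needed, as an argument due to
Sontag~\cite{sontag} shows. After (T1) and rephasings a model has $r$ real
parameters, with $r=5$ for two flavors and $r=14$ for three. Let $G$ be the sum
of $(\tl P-P)^2$ over the measured channels. It is analytic in $x$ and in the
$2r$ parameters of the two models. If their spectra differ, each zero of $G$ in
$x$ is a simple zero of some $x$ derivative of $G$. By the implicit function
theorem it lies locally on the graph of a smooth function of the parameters.
The lists of $2r+1$ energies that fail to separate some pair of different
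spectra thus lie in countably many smooth images of open subsets of
$\mathbb R^{2r}$, and have measure zero. Exact probabilities at almost any 11
energies for two flavors, or 29 for three, can therefore replace the energy
interval in our results.

At finite precision the degeneracies above remain exact, and approximate ones
appear besides them. The strength $\eps_\mu$ can still be isolated by an
elementary bound, which makes the small $L/E_\nu$ limit of Ref.~\cite{kmp}
uniform in the other parameters. For $\sigma=0$,
\begin{equation}
1-P_{\mu\mu}=4\sum_{i<j}w_iw_j\sin^2\frac{(\lambda_i-\lambda_j)L}{2},\qquad
h^2\equiv\sum_{i<j}w_iw_j(\lambda_i-\lambda_j)^2
=\sum_{\beta\ne\mu}|H_{\beta\mu}|^2 .
\end{equation}
Hence $1-P_{\mu\mu}\le h^2L^2$. If $|\lambda_i-\lambda_j|L\le2\varphi<2\pi$ for
both beams, also $1-P_{\mu\mu}\ge(\sin\varphi/\varphi)^2h^2L^2$. The mean of
$h^2$ over $\pm x$ is at least $a^2\eps_\mu^2$. A rival with $\tl\eps_\mu=0$
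and largest splitting $\Delta m^2$ has $\tl h\le|x|\Delta m^2/2$. Averaging
over neutrinos and antineutrinos, we find for every such rival
\begin{equation}
\langle\tl P_{\mu\mu}\rangle-\langle P_{\mu\mu}\rangle\ \ge\
\left(\frac{\sin\varphi}{\varphi}\right)^2(aL\eps_\mu)^2
-\left(\frac{\Delta m^2L}{4E_\nu}\right)^2 .
\end{equation}

\section{Conclusions}

We have classified the exact degeneracies between neutrino masses and matter
interactions at constant density, for couplings of any size and phase, under
conditions (A) and (B). The transformations known so far must be supplemented
by the flips of Eq.~(\ref{flip}), and by nothing else.

Three situations can arise. If only $\nu_\mu$ disappearance is measured, the
two mechanisms are separated, since the mass splittings and the strength in
Eq.~(\ref{strength}) are fixed. A generic potential, however, is known only up
to an eightfold ambiguity, even with perfect knowledge of the masses and
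mixing. More statistics, antineutrino running and other baselines through
uniform matter of the same composition cannot reduce it.

If $\nu_e$ appearance is measured too, and no two of the ratios $\rho_n$ form a
nonreal conjugate pair, one baseline determines the whole three flavor
Hamiltonian up to the generalized mass ordering degeneracy. No further exact
degeneracy remains to be found there.

If two of the ratios do form such a pair, a second degeneracy survives in all
channels. It could only be lifted by scattering data or by matter of varying
density or composition. The matrix $B$ of Eq.~(\ref{B}) depends on the density,
so our construction does not extend to the Sun or to trajectories through the
Earth's core. How well such data separate the twin solutions, and how large the
approximate degeneracies are in a given detector, are questions for a full
simulation.

\end{document}
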